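\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\ge0}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\graphs}{\mathcal{G}}
\newcommand{\ncgraphs}{\mathcal{G}_{\textnormal{nc}}}
\newcommand{\cl}[1]{\overline{\mathcal{K}_{#1}}}
\newcommand{\qu}[1]{\mathcal{I}_{#1}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\test}[1]{\mathcal{R}_{#1}}
\newcommand{\ket}[1]{|#1\rangle}
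\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle#2|}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}

\title{Noncommutative extensions of graph parameters with prescribed growth, and unassisted spectral duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vrana proved that a point of the asymptotic spectrum of graphs has either no extension to noncommutative graphs or uncountably many, which are told apart by an exponent recording their values on noiseless quantum channels. We strengthen this theorem in two ways. First, the growth of the extensions as the exponent increases can be prescribed on all noncommutative graphs at once, by an arbitrary tropical spectral point. Second, uncountably many extensions already occur with one and the same exponent. This holds for every admissible exponent other than the least one, and for all exponents in $[1,\infty)$ in the case of the Lov\'asz number, the complex fractional Haemers bound and the projective rank. From the first result we deduce that the asymptotic spectrum of noncommutative graphs characterizes the unassisted asymptotic preorder, answering a question of Vrana. In particular, it determines the classical--quantum zero-error rate region of every channel with positive zero-error quantum capacity. The positivity assumption cannot be omitted.
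\end{abstract}

\section{Introduction}

The asymptotic spectrum of a preordered semiring is the set of its monotone homomorphisms to the nonnegative reals. Under a boundedness hypothesis, Strassen \cite{strassen1988} showed that these homomorphisms decide how large powers of two elements compare. Zuiddam \cite{zuiddam2019} applied this to the semiring $\graphs$ of graphs with the cohomomorphism preorder $\le$, and expressed the Shannon capacity as a minimum over the spectrum $\Delta(\graphs,\le)$. For quantum channels, graphs are replaced by noncommutative graphs \cite{dsw2013,stahlke2016}, which form a larger semiring $\ncgraphs$. Li and Zuiddam \cite{lizuiddam2021} obtained a duality theorem for $\ncgraphs$ when entanglement is free. Without entanglement Strassen's hypothesis fails, because no amount of classical communication simulates a noiseless qubit.

Vrana \cite{vrana2022} asked three questions about the unassisted spectrum $\Delta(\ncgraphs,\le)$: whether it is nonempty, whether every $f\in\Delta(\graphs,\le)$ extends to it, and whether it characterizes the asymptotic preorder and the unassisted capacities. The quantum Lov\'asz number of \cite{dsw2013} settles the first. To study the second, he associated with an extension $F$ the exponent $\alpha$ for which $F$ takes the value $d^\alpha$ on the noiseless $d$-dimensional quantum channel. His main theorem says that the exponents of the extensions of $f$ form an upward closed set. This set is empty for the fractional clique cover number. It is $[1,\infty)$ for the Lov\'asz number $\vartheta$, the complex fractional Haemers bound $\mathcal{H}^\CC_f$ and the projective rank of the complement $\overline{\xi_f}$.

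These results are proved on the subsemiring $\mathcal{A}$ generated by graphs and noiseless quantum channels. The passage from $\mathcal{A}$ to $\ncgraphs$ uses an abstract extension theorem, which does not allow one to choose the new values. It therefore does not tell whether the exponent determines the extension, and the third question was answered in \cite{vrana2022} only for the asymptotic preorder on $\mathcal{A}$. A general theorem of Fritz \cite{fritz2023} does apply to all of $\ncgraphs$, but besides the real spectral points it requires \emph{tropical} ones, which turn direct sums into maxima. In general semirings the real points alone are not sufficient, see \cite{vrana2020}. More recently, a continuum of points has been found in the entanglement-assisted spectrum of graphs \cite{mghirbi2026}. Those points differ on graphs, whereas we are concerned with points that agree on every graph.

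\paragraph{Results.}
We construct extensions directly on $\ncgraphs$, between given lower and upper bounds. The lower bound is a functional that measures which graphs, with a noncommutative graph attached to each vertex, can be transmitted through a channel. Its key property is additivity under direct sums, which lets a fixed point argument produce a spectral point above it. Let $f\in\Delta(\graphs,\le)$ have an extension $F$ with exponent $\alpha$, and let $\beta>\alpha$. We prove that
\begin{itemize}
\item for every tropical point $\tau$ there is an extension $F'$ of $f$ with exponent $\beta$ such that $\tau^{\beta-\alpha}\le F'\le\tau^{\beta-\alpha}F$ on all noncommutative graphs (Theorem~\ref{thm:growth});
\item $f$ has at least continuum many extensions with exponent exactly $\beta$, distinguished by a second exponent $\theta$ (Theorem~\ref{thm:second} and Corollary~\ref{cor:uncountable});
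\item for each of $\vartheta$, $\mathcal{H}^\CC_f$ and $\overline{\xi_f}$, the pairs formed by the two exponents of an extension are precisely the $(\alpha,\theta)$ with $\alpha\ge1$ and $0\le\theta\le\alpha$ (Proposition~\ref{prop:concrete}).
\end{itemize}
The first statement shows that every tropical point is a limit of rescaled real ones. This leads to the following answer to the third question:
\begin{itemize}
\item $\Delta(\ncgraphs,\le)$ characterizes the asymptotic preorder on all of $\ncgraphs$ (Theorem~\ref{thm:duality});
\item it gives the unassisted classical and quantum zero-error capacities, and their trade-off, whenever the latter capacity is positive (Corollaries~\ref{cor:region} and~\ref{cor:quantum});
\item without this assumption both capacity formulas can fail by an arbitrarily large amount, as a consequence of an activation effect found by Duan \cite{duan2009} (Proposition~\ref{prop:failure}).
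\end{itemize}
For a general $f$, we do not decide whether the \emph{least} admissible exponent also has uncountably many extensions.

\paragraph{Organization of this paper.}
Section~\ref{sec:preliminaries} fixes notation and states the results that we take from the literature. Section~\ref{sec:extensions} develops the construction of extensions, and applies it first to tropical points, then to extensions with equal exponents, and finally to the three concrete parameters. Section~\ref{sec:duality} contains the duality theorem and its consequences for capacities. Section~\ref{sec:comments} lists what remains open.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Graphs and noncommutative graphs.}

Graphs are finite and simple, Hilbert spaces are finite dimensional, and logarithms are to base $2$. We write $h\sim h'$ for adjacent vertices, and $h\simeq h'$ for adjacent or equal ones. The disjoint union and the strong product are denoted by $\sqcup$ and $\boxtimes$, and $\overline{K_k}$ is the edgeless graph on $[k]=\{1,\dots,k\}$. The relation $H\le G$ means that there is a homomorphism from the complement of $H$ to the complement of $G$. The \emph{blow-up} $H[\overline{K_k}]$ has vertex set $V(H)\times[k]$, with $(h,l)\sim(h',l')$ iff $h\sim h'$.

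A \emph{noncommutative graph} is a subspace $S\subseteq\B(\Hil_S)$ that contains the identity and is closed under adjoints. The example to keep in mind is the span of the operators $N_i^*N_j$, where the $N_i$ are Kraus operators of a channel \cite{dsw2013}. We write $T\le S$ if there is a \emph{cohomomorphism} from $T$ to $S$, that is, a finite family of linear maps $E_i:\Hil_T\to\Hil_S$ with
\begin{equation}
\sum_iE_i^*E_i=I\qquad\text{and}\qquad E_i^*SE_{i'}\subseteq T\quad\text{for all $i,i'$}.
\end{equation}
A graph $G$ is identified with $S_G=\operatorname{span}\{\ketbra{v}{v'}:v\simeq v'\}$. This identification respects $\le$, and takes $\sqcup$ and $\boxtimes$ to $\oplus$ and $\otimes$. The noiseless classical and quantum channels correspond to $\cl{d}=S_{\overline{K_d}}$ and $\qu{d}=\CC I_d$. We write $1$ for $\qu{1}$, and $0$ for the noncommutative graph on the zero space.

Two kinds of inequalities follow at once from the definition. If $S\subseteq T$ act on the same space, then $T\le S$. If $J$ is an isometry into $\Hil_S$, then the \emph{compression} $J^*SJ$ satisfies $J^*SJ\le S$. In particular,
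\begin{equation}\label{eq:bounds}
0\le1\le S\le\qu{\dim\Hil_S}\qquad\text{for every $S\ne0$.}
\end{equation}

The \emph{zero-error rate region} $\mathcal{C}(S)$ of $S\neq0$ is the closure of the set of pairs $(a/n,b/n)$ with $a,b\in\N$, $n\ge1$ and $\cl{2}^{\otimes a}\otimes\qu{2}^{\otimes b}\le S^{\otimes n}$. The largest first coordinate in $\mathcal{C}(S)$ is the zero-error classical capacity $\log\Theta(S)$, and the largest second coordinate is the zero-error quantum capacity $Q_0(S)$.

\subsection{Preordered semirings.}

A \emph{preordered semiring} is a commutative semiring with a preorder $\preccurlyeq$ that is preserved by adding, and by multiplying with, any element. An element $u\succcurlyeq1$ is \emph{power universal} if every $x\ne0$ satisfies $x\preccurlyeq u^k$ and $1\preccurlyeq u^kx$ for some $k$. Isomorphism classes of graphs, and unitary equivalence classes of noncommutative graphs, form the preordered semirings $\graphs$ and $\ncgraphs$. By \eqref{eq:bounds}, $\qu{2}$ is power universal in $\ncgraphs$. The \emph{asymptotic preorder} on $\ncgraphs$ is defined by letting $T\lesssim S$ if there are natural numbers $k_n=o(n)$ with
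\begin{equation}
T^{\otimes n}\le\qu{2}^{\otimes k_n}\otimes S^{\otimes n}\qquad\text{for all $n\ge1$.}
\end{equation}

The \emph{asymptotic spectra} $\Delta(\graphs,\le)$ and $\Delta(\ncgraphs,\le)$ consist of the monotone semiring homomorphisms to $(\Rp,+,\cdot)$, called \emph{spectral points}. By an \emph{extension} of $f\in\Delta(\graphs,\le)$ we always mean an $F\in\Delta(\ncgraphs,\le)$ with $F(S_G)=f(G)$ for all $G$. The \emph{exponent} of $F$ is $\alpha(F)=\log F(\qu{2})\ge1$. From
\begin{equation}\label{eq:powers}
\qu{2}^{\otimes\lfloor n\log d\rfloor}\le\qu{d}^{\otimes n}\le\qu{2}^{\otimes\lceil n\log d\rceil}
\end{equation}
one gets $F(\qu{d})=d^{\alpha(F)}$. A number is an \emph{admissible} exponent for $f$ if it is the exponent of an extension of $f$. (In \cite{vrana2022} admissibility is defined through $\mathcal{A}$, and shown to be equivalent to this.)

\begin{theorem}[{\cite[Theorem 3.4 and Propositions 3.7, 3.8, 3.11]{vrana2022}}]\label{thm:vrana}
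If $\alpha$ is admissible for $f\in\Delta(\graphs,\le)$, then so is every $\beta\ge\alpha$. The exponent $1$ is admissible for $\vartheta$, $\mathcal{H}^\CC_f$ and $\overline{\xi_f}$.
\end{theorem}

In Section~\ref{sec:duality} we will use the following Vergleichsstellensatz.

\begin{theorem}[{\cite[Section 7]{fritz2023}}]\label{thm:fritz}
In a preordered semiring with $0\preccurlyeq1$ and a power universal element $u$, the following are equivalent for nonzero $x$ and $y$:
\begin{enumerate}
\item $\phi(x)\le\phi(y)$ for every monotone semiring homomorphism $\phi$ to $(\Rp,+,\cdot)$ or to $(\Rp,\max,\cdot)$;
\item for every $\epsilon>0$ and all sufficiently large $n$ we have $x^n\preccurlyeq u^{\lfloor\epsilon n\rfloor}y^n$.
\end{enumerate}
\end{theorem}

A \emph{tropical point} is a monotone semiring homomorphism $\tau:\ncgraphs\to(\Rp,\max,\cdot)$ with $\tau(\qu{2})=2$. It satisfies $\tau(\qu{d})=d$ by \eqref{eq:powers}. It also satisfies $\tau(S_G)=1$ for every nonempty graph $G$, since $1\le S_G\le1\oplus\dots\oplus1$. Sets of functions on $\ncgraphs$ always carry the topology of pointwise convergence.

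\begin{lemma}\label{lem:cluster}
Let $F_n\in\Delta(\ncgraphs,\le)$ with $\alpha(F_n)\to\infty$. Then the sequence $F_n^{1/\alpha(F_n)}$ has a cluster point, and all its cluster points are tropical points. The set of tropical points is nonempty and compact.
\end{lemma}
\begin{proof}
By \eqref{eq:bounds}, the functions $F_n^{1/\alpha(F_n)}$ lie in the compact space $\prod_S[0,\dim\Hil_S]$. They are monotone and multiplicative, and take the values $0,1,2$ at $0,1,\qu{2}$. These properties pass to cluster points. Since $\max\{x,y\}\le x+y\le2\max\{x,y\}$, a cluster point also takes direct sums to maxima. Tropical points form a closed subset of the same compact space, and Theorem~\ref{thm:vrana} provides a sequence as in the statement.
\end{proof}

\section{Extensions with prescribed growth}\label{sec:extensions}

The elements of $\mathcal{A}$ are the direct sums $\bigoplus_jS_{H_j}\otimes\qu{q_j}$. To reach arbitrary noncommutative graphs, we allow each vertex in such a sum to carry a noncommutative graph of its own.

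\begin{definition}\label{def:block}
A \emph{block system} $X$ consists of finitely many nonempty graphs $H_j$ (possibly none), positive integers $q_j$, and a nonzero noncommutative graph $T_h\subseteq\B(\Hil_h)$ for each vertex $h$ of $\bigsqcup_jH_j$. Put $q(h)=q_j$ for $h\in V(H_j)$. We also write $X$ for the noncommutative graph on $\bigoplus_h\Hil_h\otimes\CC^{q(h)}$ formed by all block matrices whose $(h,h')$ block belongs to
\begin{equation}
X_{hh'}=\begin{cases}
T_h\otimes\qu{q(h)}&\text{if $h=h'$,}\\
\B(\Hil_{h'},\Hil_h)\otimes\qu{q(h)}&\text{if $h\sim h'$,}\\
\{0\}&\text{if $h\not\simeq h'$.}
\end{cases}
\end{equation}
Here adjacency refers to $\bigsqcup_jH_j$, so $h\sim h'$ implies $q(h)=q(h')$.
\end{definition}

When every $T_h$ is $1$, the block system is $\bigoplus_jS_{H_j}\otimes\qu{q_j}$. As in \cite[Lemma 3.5]{vrana2022}, a cohomomorphism out of a block system can be specified one vertex at a time.

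\begin{lemma}\label{lem:local}
A block system $X$ satisfies $X\le S$ iff there are finitely many linear maps $E_{h,i}:\Hil_h\otimes\CC^{q(h)}\to\Hil_S$ such that, for all $h,h',i,i'$,
\begin{equation}\label{eq:local}
\sum_iE_{h,i}^*E_{h,i}=I\qquad\text{and}\qquad E_{h,i}^*SE_{h',i'}\subseteq X_{hh'}.
\end{equation}
\end{lemma}
\begin{proof}
Let $J_h$ be the inclusion of the summand indexed by $h$. Given a cohomomorphism $(E_i)$, the maps $E_{h,i}=E_iJ_h$ satisfy \eqref{eq:local}. Conversely, if \eqref{eq:local} holds, then the maps $E_{h,i}J_h^*$ form a cohomomorphism.
\end{proof}

\begin{definition}\label{def:L}
A \emph{weight} is a monotone function $\rho:\ncgraphs\to\Rp$ with $\rho(0)=0$, $\rho(1)=1$ and
\begin{equation}
\rho(S\oplus T)=\max\{\rho(S),\rho(T)\},\qquad\rho(S\otimes T)\ge\rho(S)\rho(T).
\end{equation}
Given $f\in\Delta(\graphs,\le)$, $\alpha\ge1$ and a weight $\rho$, we define the value of a block system $X$ and the functional $L_{f,\alpha,\rho}:\ncgraphs\to[0,\infty]$ by
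\begin{equation}
\val(X)=\sum_jf(H_j)\,q_j^\alpha\min_{h\in V(H_j)}\rho(T_h),\qquad L_{f,\alpha,\rho}(S)=\sup_{X\le S}\val(X).
\end{equation}
\end{definition}

Tropical points are weights. If $\rho$ is a weight, then so is $\rho^\theta$ for $\theta\ge0$, with the convention $0^0=0$. We also use the convention $0\cdot\infty=0$. Block systems with all $T_h=1$, and those with a single vertex, give
\begin{equation}\label{eq:Llower}
L_{f,\alpha,\rho}(S_G\otimes\qu{d})\ge f(G)d^\alpha\qquad\text{and}\qquad L_{f,\alpha,\rho}(S)\ge\rho(S).
\end{equation}

\begin{proposition}\label{prop:additive}
The functional $L=L_{f,\alpha,\rho}$ is monotone, $L(0)=0$, $L(1)\ge1$, and
\begin{equation}
L(S_1\otimes S_2)\ge L(S_1)L(S_2),\qquad L(S_1\oplus S_2)=L(S_1)+L(S_2).
\end{equation}
\end{proposition}
\begin{proof}
The first three assertions are clear. Let $X\le S_1$ and $X'\le S_2$ be block systems. Their direct sum is a block system of value $\val(X)+\val(X')$, so $L$ is superadditive. Let $X''$ be the block system with graphs $H_j\boxtimes H'_{j'}$, integers $q_jq'_{j'}$, and $T_h\otimes T'_{h'}$ at the vertex $(h,h')$. After reordering tensor factors we have $X\otimes X'\subseteq X''$, hence $X''\le X\otimes X'\le S_1\otimes S_2$. As $\val(X'')\ge\val(X)\val(X')$, the functional $L$ is supermultiplicative.

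It remains to prove subadditivity. Let $X\le S_1\oplus S_2$, with maps $E_{h,i}$ as in Lemma~\ref{lem:local}. For $a\in\{1,2\}$ let $E^a_{h,i}$ be the component of $E_{h,i}$ with values in $\Hil_{S_a}$. Since $S_1\oplus S_2$ contains each summand padded with zeros,
\begin{equation}\label{eq:component}
(E^a_{h,i})^*S_aE^a_{h',i'}\subseteq X_{hh'}.
\end{equation}
In particular $\sum_i(E^a_{h,i})^*E^a_{h,i}=M^a_h\otimes I_{q(h)}$, where $M^a_h\in T_h$ is positive semidefinite and $M^1_h+M^2_h=I$. Write $M^a_h=(R^a_h)^*R^a_h$ with a surjective map $R^a_h:\Hil_h\to\Hil^a_h$, and put
\begin{equation}
T^a_h=\{Y\in\B(\Hil^a_h):(R^a_h)^*YR^a_h\in T_h\}.
\end{equation}
This is a noncommutative graph, possibly $0$. The isometry $x\mapsto R^1_hx\oplus R^2_hx$ shows that $T_h\le T^1_h\oplus T^2_h$. We can therefore choose $a(h)\in\{1,2\}$ with
\begin{equation}\label{eq:choice}
\rho\big(T^{a(h)}_h\big)\ge\rho(T_h)\ge1.
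\end{equation}
Let $H^a_j$ be the subgraph of $H_j$ induced by the vertices with $a(h)=a$. Let $X^a$ be the block system formed by the nonempty graphs among the $H^a_j$, the corresponding integers $q_j$, and the noncommutative graphs $T^a_h$, which are nonzero by \eqref{eq:choice}.

We claim that $X^a\le S_a$. Choose a right inverse $C^a_h$ of $R^a_h$ and set $\tilde E_{h,i}=E^a_{h,i}(C^a_h\otimes I)$. Then $\sum_i\tilde E_{h,i}^*\tilde E_{h,i}=I$. Each $E^a_{h,i}$ vanishes on the kernel of $R^a_h\otimes I$, so we also have $\tilde E_{h,i}(R^a_h\otimes I)=E^a_{h,i}$. Let $Z\in S_a$. By \eqref{eq:component}, the operator $\tilde E_{h,i}^*Z\tilde E_{h',i'}$ is zero if $h\not\simeq h'$, and has the form $Y\otimes I_{q(h)}$ otherwise. For $h=h'$ we have in addition
\begin{equation}
(R^a_h)^*YR^a_h\otimes I_{q(h)}=(E^a_{h,i})^*ZE^a_{h,i'}\in T_h\otimes\qu{q(h)},
\end{equation}
so that $Y\in T^a_h$. The claim follows from Lemma~\ref{lem:local}.

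Finally, $H_j\le H^1_j\sqcup H^2_j$ gives $f(H_j)\le f(H^1_j)+f(H^2_j)$. Together with \eqref{eq:choice}, this yields $\val(X)\le\val(X^1)+\val(X^2)\le L(S_1)+L(S_2)$.
\end{proof}

Superadditive and supermultiplicative monotones on preordered semirings were studied by Bug\'ar and Vrana \cite{bugarvrana2022} under the name of lower functionals. The next lemma uses exact additivity to place a spectral point above such a functional while keeping any number of upper bounds. Its proof follows the classical way of finding a common eigenvector of commuting positive operators \cite{kreinrutman1948}. It relies on the Schauder--Tychonoff theorem \cite{tychonoff1935}: a continuous self-map of a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point.

\begin{lemma}\label{lem:sandwich}
Let $L:\ncgraphs\to[0,\infty]$ have the properties listed in Proposition~\ref{prop:additive}. Let $\mathcal{U}\subseteq\ncgraphs\times(0,\infty)$ contain a pair whose first entry is $\qu{2}$, and suppose that
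\begin{equation}\label{eq:compatible}
L(S_1\otimes\dots\otimes S_n)\le w_1\cdots w_n
\end{equation}
for all $n\ge1$ and all $(S_1,w_1),\dots,(S_n,w_n)\in\mathcal{U}$, repetitions allowed. Then there is an $F\in\Delta(\ncgraphs,\le)$ such that $F\ge L$ and $F(S)\le w$ for every $(S,w)\in\mathcal{U}$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$ and finitely many pairs $(S_1,w_1),\dots,(S_m,w_m)\in\mathcal{U}$ with $S_1=\qu{2}$, and put $z_i=(1+\epsilon)w_i$. For each $Y\in\ncgraphs$ choose $k(Y)\ge1$ with $Y\le\qu{2}^{\otimes k(Y)}$. Note that $L(Y)\le w_1^{k(Y)}$ is finite. Let $K$ be the set of additive monotone functions $\ell:\ncgraphs\to\Rp$ with $\ell(1)=1$ and
\begin{equation}\label{eq:cone}
\ell(Z\otimes Y)\ge L(Z)\ell(Y),\qquad\ell(S_i\otimes Y)\le z_i\ell(Y)\qquad(Y,Z\in\ncgraphs,\ i\in[m]).
\end{equation}
It is closed and convex in $\R^{\ncgraphs}$, and it is compact because $\ell(Y)\le z_1^{k(Y)}$ for $\ell\in K$.

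To see that $K$ is nonempty, consider
\begin{equation}
\ell_0(Y)=\sum_{n\in\N^m}z_1^{-n_1}\cdots z_m^{-n_m}\,L(S_1^{\otimes n_1}\otimes\dots\otimes S_m^{\otimes n_m}\otimes Y).
\end{equation}
By \eqref{eq:compatible}, the term indexed by $n$ is at most $(1+\epsilon)^{-n_1-\dots-n_m}w_1^{k(Y)}$, so the series converges. The function $\ell_0$ is additive and monotone because $L$ is. It satisfies the first inequality in \eqref{eq:cone} by supermultiplicativity of $L$, and the second by shifting the index $n_i$. As $\ell_0(1)\ge1$, we get $\ell_0/\ell_0(1)\in K$.

For $Z\ne0$ and $\ell\in K$ we have $\ell(Z)\ge1$, and $\Phi_Z(\ell)=\ell(Z\otimes\,\cdot\,)/\ell(Z)$ defines a continuous map $K\to K$. By Zorn's lemma there is a minimal nonempty compact convex set $K_0\subseteq K$ that is invariant under all the $\Phi_Z$. Fix $Z\ne0$, take a fixed point $\ell_1\in K_0$ of $\Phi_Z$, and put $\lambda=\ell_1(Z)$. The set
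\begin{equation}
\{\ell\in K_0:\ell(Z\otimes Y)=\lambda\ell(Y)\text{ for all $Y$}\}
\end{equation}
contains $\ell_1$, is compact and convex, and is invariant under every $\Phi_{Z'}$. Hence it equals $K_0$, and $Y=1$ shows that $\ell(Z)=\lambda$ on $K_0$. Since $Z$ was arbitrary, every $\ell\in K_0$ is multiplicative. It is thus a spectral point, and \eqref{eq:cone} with $Y=1$ gives $\ell\ge L$ and $\ell(S_i)\le(1+\epsilon)w_i$.

The spectral points with these last two properties form a compact set. As $\epsilon$ and the finite subset of $\mathcal{U}$ vary, these compact sets have the finite intersection property. Any $F$ in their intersection is as required.
\end{proof}

We can now prove a version of the first part of Theorem~\ref{thm:vrana} that controls the new extension on every noncommutative graph, up to a factor independent of the new exponent.

\begin{theorem}\label{thm:growth}
Let $F$ be an extension of $f\in\Delta(\graphs,\le)$ with exponent $\alpha$, let $\tau$ be a tropical point, and let $\beta>\alpha$. Then $f$ has an extension $F'$ with exponent $\beta$ such that
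\begin{equation}\label{eq:growth}
\tau(S)^{\beta-\alpha}\le F'(S)\le\tau(S)^{\beta-\alpha}F(S)\qquad\text{for all $S\in\ncgraphs$.}
\end{equation}
\end{theorem}
\begin{proof}
Let $L=L_{f,\beta,\rho}$ with $\rho=\tau^{\beta-\alpha}$, and let $W=\tau^{\beta-\alpha}F$. We first show that $L\le W$. Let $X\le S$ be a block system. Compressing $X$ to the summand indexed by $h$ gives $T_h\otimes\qu{q(h)}\le S$, hence
\begin{equation}
q(h)\tau(T_h)\le\tau(S).
\end{equation}
Compressing each $\Hil_h$ to a line gives $\bigoplus_jS_{H_j}\otimes\qu{q_j}\le S$, hence $\sum_jf(H_j)q_j^\alpha\le F(S)$. Therefore
\begin{equation}
\val(X)=\sum_jf(H_j)q_j^\alpha\min_{h\in V(H_j)}\big(q_j\tau(T_h)\big)^{\beta-\alpha}\le W(S).
\end{equation}

As $W$ is multiplicative, Lemma~\ref{lem:sandwich} applies with $\mathcal{U}=\{(S,W(S)):S\ne0\}$. It yields a spectral point $F'$ with $L\le F'\le W$, and \eqref{eq:growth} follows from \eqref{eq:Llower}. Moreover,
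\begin{equation}
f(G)d^\beta\le L(S_G\otimes\qu{d})\le F'(S_G\otimes\qu{d})\le W(S_G\otimes\qu{d})=f(G)d^\beta,
\end{equation}
so $F'$ extends $f$ and has exponent $\beta$.
\end{proof}

Together with Lemma~\ref{lem:cluster}, this identifies the possible limits of the extensions of $f$. They are the same for every $f$ that has an extension.

\begin{corollary}\label{cor:limits}
Suppose that $f\in\Delta(\graphs,\le)$ has an extension. A function on $\ncgraphs$ is a tropical point iff it is the pointwise limit of $F_n^{1/\alpha(F_n)}$ for a sequence of extensions $F_n$ of $f$ with $\alpha(F_n)\to\infty$.\qed
\end{corollary}

\subsection{Extensions with equal exponents}

Two extensions of $f$ with the same exponent agree on $\mathcal{A}$, so we need new noncommutative graphs to separate them. Let $\ket{e_0}=\ket{0}$ and $\ket{e_1}=(\ket{0}+\ket{1})/\sqrt2$. For an integer $c\ge1$ put
\begin{equation}
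\test{c}=\B(\CC^2)\otimes\qu{c}+\ketbra{e_0}{e_0}\otimes\B(\CC^c)+\ketbra{e_1}{e_1}\otimes\B(\CC^c)\subseteq\B(\CC^2\otimes\CC^c).
\end{equation}
We define the \emph{second exponent} of $F\in\Delta(\ncgraphs,\le)$ as
\begin{equation}
\theta(F)=\limsup_{c\to\infty}\frac{\log F(\test{c})}{\log c}.
\end{equation}
By \eqref{eq:bounds} we have $0\le\theta(F)\le\alpha(F)$.

The lower bound on $F(\test{c})$ will come from a weight modelled on the Knill--Laflamme condition \cite{knilllaflamme1997}, with two different encodings on the two sides. For $S\ne0$, let $r(S)$ be the largest $c$ for which there are linear maps $V,V':\CC^c\to\Hil_S$ with
\begin{equation}\label{eq:r}
V^*SV'\subseteq\CC I_c\qquad\text{and}\qquad V^*V'\ne0,
\end{equation}
and let $r(0)=0$. In \eqref{eq:r} the operator $V^*V'$ is invertible, so $r(S)\le\dim\Hil_S$.

\begin{lemma}\label{lem:r}
The function $r$ is a weight, and $r(\test{c})\ge c$. If $S\neq0$ and finitely many elements of $S$ add up to $I$, then one of them has rank at least $r(S)$.
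\end{lemma}
\begin{proof}
Clearly $r(1)=1$. Suppose that $V,V'$ satisfy \eqref{eq:r} for $T$, and let $(E_i)$ be a cohomomorphism from $T$ to $S$. Since $\sum_i(E_iV)^*E_iV'=V^*V'\ne0$, one of the pairs $E_iV,E_iV'$ satisfies \eqref{eq:r} for $S$. Thus $r$ is monotone. Likewise, if $V,V'$ satisfy \eqref{eq:r} for $S_1\oplus S_2$, then their components satisfy it for one of the summands. With monotonicity this gives $r(S_1\oplus S_2)=\max\{r(S_1),r(S_2)\}$. Tensor products of the maps give supermultiplicativity.

For $\test{c}$ take $V=\ket{1}\otimes I_c$ and $V'=(\ket{0}-\ket{1})\otimes I_c$. Then \eqref{eq:r} holds because $\ket{1}\perp\ket{e_0}$, $\ket{0}-\ket{1}\perp\ket{e_1}$ and $V^*V'=-I_c$.

For the last assertion, take $V,V'$ as in \eqref{eq:r} with $c=r(S)$. If $\sum_iP_i=I$ with $P_i\in S$, then some $V^*P_iV'$ is a nonzero multiple of $I_c$, so $\rank P_i\ge c$.
\end{proof}

For the upper bound we show that the factors $\test{c}$ can be removed from the right hand side of an inequality, at the price of one classical bit each.

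\begin{lemma}\label{lem:removal}
Let $m\ge0$, let $G$ be a nonempty graph, and let $X$ be a block system with
\begin{equation}
X\le S:=S_G\otimes\test{c_1}\otimes\dots\otimes\test{c_m}\otimes\qu{d}.
\end{equation}
Put $N=\prod_{s=1}^m(2c_s)$, $t_j=\min_{h\in V(H_j)}r(T_h)$ and $k_j=\lceil t_j/N\rceil$. Then $q_jk_j\le d$ for all $j$, and
\begin{equation}\label{eq:removal}
\bigoplus_jS_{H_j[\overline{K_{k_j}}]}\otimes\qu{q_j}\le S_G\otimes\cl{2^m}\otimes\qu{d}.
\end{equation}
\end{lemma}
\begin{proof}
Let $G'=G\boxtimes\overline{K_{2^m}}$, with vertex set $V(G)\times\{0,1\}^m$. For $(v,\sigma)\in V(G')$ and $a\in[c_1]\times\dots\times[c_m]$, define $P_{v,\sigma,a}:\Hil_S\to\CC^d$ by
\begin{equation}
P_{v,\sigma,a}=\bra{v}\otimes\bigotimes_{s=1}^m\big(\bra{e_{\sigma_s}}\otimes\bra{a_s}\big)\otimes I_d.
\end{equation}
By the definition of $\test{c}$,
\begin{equation}\label{eq:PP}
(v,\sigma)\simeq(v',\sigma')\implies P_{v,\sigma,a}^*P_{v',\sigma',a'}\in S\quad\text{for all $a,a'$.}
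\end{equation}

Take maps $E_{h,i}$ as in Lemma~\ref{lem:local}, and fix $h\in V(H_j)$. The operators $E_{h,i}^*(\ketbra{v}{v}\otimes I)E_{h,i}$ lie in $T_h\otimes\qu{q_j}$, and their sum over $i$ and $v$ is $I$. By Lemma~\ref{lem:r} we can choose $i$ and $v$ so that $(\bra{v}\otimes I)E_{h,i}$ has rank at least $q_jt_j$. As $e_0,e_1$ is a basis of $\CC^2$, the kernel of this map is the intersection of the kernels of the $N$ maps $P_{v,\sigma,a}E_{h,i}$. One of these therefore has rank at least $q_jt_j/N$. Call it $A_h$, and let $\varphi(h)=(v,\sigma)$ be the corresponding vertex of $G'$. By \eqref{eq:local} and \eqref{eq:PP},
\begin{equation}\label{eq:AA}
\varphi(h)\simeq\varphi(h')\implies A_h^*A_{h'}\in X_{hh'}.
\end{equation}

In particular $A_h^*A_h=B_h\otimes I_{q_j}$ with $B_h$ positive semidefinite. The rank of $B_h$ is an integer no smaller than $t_j/N$, so it is at least $k_j$. It follows that $q_jk_j\le\rank A_h\le d$. Choose vectors $x_{h,1},\dots,x_{h,k_j}\in\Hil_h$ with $\bra{x_{h,l}}B_h\ket{x_{h,l'}}=\delta_{ll'}$, and define isometries
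\begin{equation}
U_{h,l}=A_h(\ket{x_{h,l}}\otimes I_{q_j}):\CC^{q_j}\to\CC^d.
\end{equation}
Suppose that $\varphi(h)\simeq\varphi(h')$. By \eqref{eq:AA}, the operator $U_{h,l}^*U_{h',l'}$ is zero if $h\not\simeq h'$, equals $\delta_{ll'}I$ if $h=h'$, and is a multiple of $I$ if $h\sim h'$. Hence the maps $\ket{\varphi(h)}\otimes U_{h,l}$, one for each vertex $(h,l)$ of the blow-ups, satisfy the conditions of Lemma~\ref{lem:local} for the inequality \eqref{eq:removal}.
\end{proof}

The range of second exponents that we obtain depends on how $f$ responds to blow-ups. Consider, for a constant $\kappa\in[0,1]$, the condition
\begin{equation}\label{eq:kappa}
f(H[\overline{K_k}])\ge k^\kappa f(H)\qquad\text{for all graphs $H$ and all $k\ge1$.}
\end{equation}
Every $f\in\Delta(\graphs,\le)$ satisfies it with $\kappa=0$, because $H$ is an induced subgraph of $H[\overline{K_k}]$.

\begin{theorem}\label{thm:second}
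Let $\alpha_0$ be admissible for $f\in\Delta(\graphs,\le)$, and let $\kappa\in[0,1]$ satisfy \eqref{eq:kappa}. For all $\alpha\ge\alpha_0$ and $0\le\theta\le\alpha-\alpha_0+\kappa$, there is an extension $F$ of $f$ with exponent $\alpha$ such that
\begin{equation}\label{eq:second}
c^\theta\le F(\test{c})\le2(2c)^\theta\qquad\text{for all $c\ge1$.}
\end{equation}
In particular $\theta(F)=\theta$.
\end{theorem}
\begin{proof}
Let $L=L_{f,\alpha,\rho}$ with $\rho=r^\theta$. Let $\mathcal{U}$ consist of the pairs $(S_G\otimes\qu{d},f(G)d^\alpha)$ with $G$ nonempty and $d\ge1$, and the pairs $(\test{c},2(2c)^\theta)$ with $c\ge1$. A product of first entries of such pairs is a noncommutative graph $S$ as in Lemma~\ref{lem:removal}. Let $X\le S$ be a block system, and use the notation of that lemma.

Applying an extension with exponent $\alpha_0$ to \eqref{eq:removal}, and using \eqref{eq:kappa}, we get
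\begin{equation}
\sum_jf(H_j)k_j^\kappa q_j^{\alpha_0}\le2^mf(G)d^{\alpha_0}.
\end{equation}
Since $t_j\le Nk_j$, $k_j\ge1$ and $q_jk_j\le d$, we also have
\begin{equation}
q_j^\alpha t_j^\theta\le N^\theta q_j^\alpha k_j^{\alpha-\alpha_0+\kappa}\le N^\theta d^{\alpha-\alpha_0}k_j^\kappa q_j^{\alpha_0}.
\end{equation}
Combining the two estimates,
\begin{equation}
\val(X)=\sum_jf(H_j)q_j^\alpha t_j^\theta\le2^mN^\theta f(G)d^\alpha=f(G)d^\alpha\prod_{s=1}^m2(2c_s)^\theta.
\end{equation}
This verifies \eqref{eq:compatible}. Let $F$ be the spectral point given by Lemma~\ref{lem:sandwich}. By \eqref{eq:Llower}, its upper and lower bounds coincide on $S_G\otimes\qu{d}$, so $F$ extends $f$ with exponent $\alpha$. The upper bound in \eqref{eq:second} holds by the choice of $\mathcal{U}$, and the lower bound is $F(\test{c})\ge r(\test{c})^\theta\ge c^\theta$.
\end{proof}

\begin{corollary}\label{cor:uncountable}
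Let $\alpha$ be admissible for $f\in\Delta(\graphs,\le)$. If $\alpha$ is not the least admissible exponent, or if \eqref{eq:kappa} holds with some $\kappa>0$, then $f$ has at least continuum many extensions with exponent $\alpha$.\qed
\end{corollary}

\subsection{Concrete parameters}

The three parameters in Theorem~\ref{thm:vrana} satisfy \eqref{eq:kappa} with $\kappa=1$. This is a special case of their known behaviour under lexicographic products, see \cite{knuth1994,bukhcox2019,cubitt2014}. We include the short verifications.

\paragraph{Lov\'asz number.}
$\vartheta(G)$ is the least value of $\max_v\lvert\braket{y}{u_v}\rvert^{-2}$ over unit vectors $y$ and $(u_v)_{v\in V(G)}$ such that $u_v\perp u_{v'}$ for $v\not\simeq v'$ \cite{lovasz1979}. Take optimal vectors $y$ and $u_{h,l}$ for $H[\overline{K_k}]$. For fixed $h$ the vectors $u_{h,l}$ are orthonormal. Let $u_h$ be the normalized projection of $y$ onto their span. Then $u_h\perp u_{h'}$ for $h\not\simeq h'$, and
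\begin{equation}
\lvert\braket{y}{u_h}\rvert^2=\sum_{l=1}^k\lvert\braket{y}{u_{h,l}}\rvert^2\ge\frac{k}{\vartheta(H[\overline{K_k}])}.
\end{equation}
Hence $k\vartheta(H)\le\vartheta(H[\overline{K_k}])$.

\paragraph{Fractional Haemers bound.}
$\mathcal{H}^\CC_f(G)$ is the infimum of $a/b$ over families of $b$-dimensional subspaces $Z_v\subseteq\CC^a$ in which each $Z_v$ meets $\sum_{v'\not\simeq v}Z_{v'}$ trivially \cite{bukhcox2019}. Given such a family for $H[\overline{K_k}]$, put $Z_h=\sum_lZ_{h,l}$. Suppose that $z_l\in Z_{h,l}$ and $\sum_lz_l\in\sum_{h'\not\simeq h}Z_{h'}$. Then each $z_l$ lies in the sum of the $Z_{h',l'}$ with $(h',l')\not\simeq(h,l)$, so $z_l=0$. Thus $\dim Z_h=kb$, and the subspaces $Z_h$ form a feasible family for $H$ with value $a/(kb)$.

\paragraph{Projective rank.}
$\overline{\xi_f}(G)$ is the infimum of $a/b$ over families of rank-$b$ orthogonal projections $P_v$ on $\CC^a$ with $P_vP_{v'}=0$ for $v\not\simeq v'$ \cite{mancinska2016}. Given such a family for $H[\overline{K_k}]$, the sums $\sum_lP_{h,l}$ are projections of rank $kb$ and form a feasible family for $H$.

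\begin{proposition}\label{prop:concrete}
For each $f\in\{\vartheta,\mathcal{H}^\CC_f,\overline{\xi_f}\}$,
\begin{equation}
\{(\alpha(F),\theta(F)):\text{$F$ extends $f$}\}=\{(\alpha,\theta):\alpha\ge1,\ 0\le\theta\le\alpha\}.
\end{equation}
In particular, $f$ has at least continuum many extensions with each exponent $\alpha\ge1$.
\end{proposition}
\begin{proof}
Every spectral point satisfies the inequalities on the right. For the reverse inclusion, apply Theorem~\ref{thm:second} with $\alpha_0=\kappa=1$.
\end{proof}

\section{Spectral duality}\label{sec:duality}

Corollary~\ref{cor:limits} makes the tropical conditions in Theorem~\ref{thm:fritz} redundant for noncommutative graphs. The conclusion of Strassen's theorem therefore holds for $(\ncgraphs,\le)$, although its hypothesis does not.

\begin{theorem}\label{thm:duality}
For all noncommutative graphs $S$ and $T$,
\begin{equation}
T\lesssim S\iff F(T)\le F(S)\text{ for every }F\in\Delta(\ncgraphs,\le).
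\end{equation}
\end{theorem}
\begin{proof}
If $T=0$, then both sides hold. If $T\ne0=S$, then both fail, because the spectrum is nonempty. Let $S,T\ne0$. If $T\lesssim S$, then $F(T)^n\le F(\qu{2})^{k_n}F(S)^n$ with $k_n=o(n)$, which gives $F(T)\le F(S)$.

Conversely, suppose that $F(T)\le F(S)$ for all spectral points $F$. By Corollary~\ref{cor:limits} with $f=\vartheta$, we have $\tau(T)\le\tau(S)$ for all tropical points $\tau$. Let $\phi$ be any monotone homomorphism to $(\Rp,\max,\cdot)$. If $\phi(\qu{2})>1$, then a positive power of $\phi$ is a tropical point. Otherwise $\phi(\qu{2})=1$, and $\phi(S)=\phi(T)=1$ by \eqref{eq:bounds}. In both cases $\phi(T)\le\phi(S)$. Let $k_n$ be the least natural number with $T^{\otimes n}\le\qu{2}^{\otimes k_n}\otimes S^{\otimes n}$, which exists by \eqref{eq:bounds}. Theorem~\ref{thm:fritz} shows that $k_n=o(n)$.
\end{proof}

The asymptotic preorder grants a sublinear number of noiseless qubits. A channel with positive zero-error quantum capacity can supply these itself.

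\begin{corollary}\label{cor:region}
If $Q_0(S)>0$, then
\begin{equation}
\mathcal{C}(S)=\{(R_c,R_q)\in\Rp^2:R_c+\alpha(F)R_q\le\log F(S)\text{ for all }F\in\Delta(\ncgraphs,\le)\}.
\end{equation}
In particular, with both infima taken over $\Delta(\ncgraphs,\le)$,
\begin{equation}\label{eq:capacities}
\Theta(S)=\inf_FF(S)\qquad\text{and}\qquad Q_0(S)=\inf_F\frac{\log F(S)}{\alpha(F)}.
\end{equation}
\end{corollary}
\begin{proof}
Applying $F$ to the inequalities that define $\mathcal{C}(S)$ gives the inclusion $\subseteq$. Let $(R_c,R_q)$ belong to the right hand side, let $n\ge1$, and put $a=\lfloor nR_c\rfloor$ and $b=\lfloor nR_q\rfloor$. By Theorem~\ref{thm:duality}, $\cl{2}^{\otimes a}\otimes\qu{2}^{\otimes b}\lesssim S^{\otimes n}$. Since $Q_0(S)>0$, there is a $p$ with $\qu{2}\le S^{\otimes p}$. Hence
\begin{equation}
\cl{2}^{\otimes am}\otimes\qu{2}^{\otimes bm}\le S^{\otimes(nm+pk_m)}\qquad\text{with $k_m=o(m)$.}
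\end{equation}
Letting $m\to\infty$ shows that $(a/n,b/n)\in\mathcal{C}(S)$, and $n\to\infty$ gives $(R_c,R_q)\in\mathcal{C}(S)$.
\end{proof}

Vrana \cite[Section 3]{vrana2022} suggested that extensions with large exponents might give good bounds on the zero-error quantum capacity. They are in fact tight in the limit, even if one only uses extensions of a single parameter such as $\vartheta$.

\begin{corollary}\label{cor:quantum}
Suppose that $f\in\Delta(\graphs,\le)$ has an extension and that $Q_0(S)>0$. Then
\begin{equation}
Q_0(S)=\min_{\tau\textnormal{ tropical}}\log\tau(S)=\inf_{F\textnormal{ extends }f}\frac{\log F(S)}{\alpha(F)}.
\end{equation}
\end{corollary}
\begin{proof}
The minimum exists by Lemma~\ref{lem:cluster}; call it $\mu$. The infimum is at least $Q_0(S)$ by \eqref{eq:capacities}, and at most $\mu$ by Corollary~\ref{cor:limits}. It remains to show that $Q_0(S)\ge b/n$ for positive integers $b,n$ with $b/n<\mu$.

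The ratio $2^{b\alpha(F)}/F(S)^n$ is bounded on $\Delta(\ncgraphs,\le)$. Indeed, along a sequence on which it tends to infinity, the exponents would tend to infinity because $F(S)\ge1$. Lemma~\ref{lem:cluster} would then give a tropical point with $\tau(S)^n\le2^b$, contradicting $b/n<\mu$. Let the integer $M$ bound the ratio. By Theorem~\ref{thm:duality}, $\qu{2}^{\otimes b}\lesssim\cl{M}\otimes S^{\otimes n}$. With $p$ as in the previous proof,
\begin{equation}
\qu{2}^{\otimes bm}\le\cl{M^m}\otimes S^{\otimes(nm+pk_m)}\qquad\text{with $k_m=o(m)$.}
\end{equation}
The right hand side is a direct sum of copies of $Z=S^{\otimes(nm+pk_m)}$. Take one of the maps of the cohomomorphism and a nonzero component $E$ of it in one of these copies. Then $E^*ZE\subseteq\CC I$, so a multiple of $E$ is an isometry witnessing $\qu{2}^{\otimes bm}\le Z$. Letting $m\to\infty$ gives $Q_0(S)\ge b/n$.
\end{proof}

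Duan \cite{duan2009} constructed channels with no zero-error capacity that transmit arbitrarily many qubits when used together with a single noiseless qubit. Any such channel shows that \eqref{eq:capacities} needs a hypothesis. For completeness we give an example of this kind with a proof.

\begin{proposition}\label{prop:failure}
For every $d\ge1$ there is a noncommutative graph $S$ with $\Theta(S)=1$ and $Q_0(S)=0$ such that $F(S)\ge d^{\alpha(F)}$ for all $F\in\Delta(\ncgraphs,\le)$.
\end{proposition}
\begin{proof}
Let $S=\CC I+\B(\CC^{2d})\otimes\mathfrak{sl}_2$, where $\mathfrak{sl}_2$ is the space of traceless operators on $\CC^2$. The isometry $I_{2d}\otimes(\ket{00}+\ket{11})/\sqrt2$ compresses $S\otimes\qu{2}$ to $\qu{2d}$. Hence $(2d)^{\alpha(F)}\le2^{\alpha(F)}F(S)$.

Suppose that $\cl{2}\le S^{\otimes n}$. Then there are nonzero vectors $\psi,\psi'$ with $\psi^*S^{\otimes n}\psi'=\{0\}$. For $x,y\in\CC^{2d}$ and $z\in\CC$, put $u(x,z)=x\otimes(1,z)^{\mathsf T}$ and $v(y,z)=y\otimes(z,-1)^{\mathsf T}$. The operator $u(x,z)v(y,z)^{\mathsf T}$ lies in $S$, so
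\begin{equation}
\Big(\psi^*\bigotimes_{i=1}^nu(x_i,z_i)\Big)\Big(\Big(\bigotimes_{i=1}^nv(y_i,z_i)\Big)^{\mathsf T}\psi'\Big)=0
\end{equation}
for all values of the variables. Both factors are polynomials. Neither is the zero polynomial, since the vectors $u(x,z)$ span $\Hil_S$, and so do the vectors $v(y,z)$. This is a contradiction. As $\cl{2}\le\qu{2}$, it follows that $\mathcal{C}(S)=\{(0,0)\}$.
\end{proof}

\section{Comments}\label{sec:comments}

\begin{enumerate}
\item Corollary~\ref{cor:uncountable} leaves one case undecided: the least admissible exponent of a parameter that violates \eqref{eq:kappa} for every $\kappa>0$. We do not know whether an extension can be unique in that case. The condition enters because Lemma~\ref{lem:removal} produces the blow-up $H[\overline{K_k}]$ rather than the strong product $H\boxtimes\overline{K_k}$.
\item Classical channels have $Q_0=0$, so Corollary~\ref{cor:region} does not apply to them. By Theorem~\ref{thm:duality}, $\inf_F\log F(S_G)$ is the zero-error capacity of $G$ assisted by a sublinear number of noiseless qubits. We do not know whether it can exceed $\log\Theta(G)$. This is a special case of the comparison of the two asymptotic preorders on graphs raised in \cite[Section 5]{vrana2022}.
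\item Lemma~\ref{lem:sandwich} is not constructive. By Proposition~\ref{prop:concrete}, the quantum Lov\'asz number of \cite{dsw2013} is one of uncountably many extensions of $\vartheta$ with exponent $2$. It would be interesting to find an explicit family of extensions in which both exponents vary.
\end{enumerate}

\end{document}
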